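# A short proof of type II blow-up with every rate $t^{-1-\nu}$ for the quintic wave equation in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krieger and Schlag proved that the radial equation $\Box u=u^5$ on $\mathbb R^{3+1}$ has type II blow-up solutions of regularity $H^{1+\nu/2-}$ with scaling parameter $t^{-1-\nu}$, for every $\nu>0$. We give a short elementary proof. We prescribe the solution on the axis $r=0$ and solve the equation outwards in $r$. One contraction in a weighted supremum norm, around the uncorrected ground state, gives the exact solution near the blow-up point. No high-order approximate solution and no spectral theory are needed.

## 1. Introduction

We consider real radial solutions of
$$u_{tt}-\Delta u=u^5,\qquad x\in\mathbb R^3,\quad r=|x|. \tag{1}$$
The ground states are the stationary solutions
$$W_\lambda(r)=\lambda^{1/2}W(\lambda r),\qquad W(r)=(1+r^2/3)^{-1/2}.$$
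An *energy class solution* has $(u,u_t)$ continuous in $\dot H^1\times L^2$, has $u^5\in L^1_tL^2_x$ on compact time intervals, and satisfies Duhamel's formula. As in [KST, KS], the blow-up time is $t=0$, approached from $t>0$.

**Theorem 1.** *Let $\nu>0$, $\delta>0$ and $\lambda(t)=t^{-1-\nu}$. There are $t_0>0$ and a radial energy class solution $u$ of (1) on $(0,t_0]\times\mathbb R^3$ with the following properties.*

*(i) For every $s<1+\nu/2$, we have $(u,u_t)\in C((0,t_0];H^s\times H^{s-1})$. Moreover $u$ is continuous, supported in a fixed ball, and $C^\infty$ off the cone $|x|=t$.*

*(ii) There is $(u_0^*,u_1^*)\in\dot H^1\times L^2$, of norm less than $\delta$, such that*
$$\big(u(t)-W_{\lambda(t)},\,u_t(t)\big)\to(u_0^*,u_1^*)\quad\text{in }\dot H^1\times L^2\text{ as }t\to0.$$

*(iii) We have $u(t,0)=\lambda(t)^{1/2}$ and*
$$\int_{|x|<t}|\nabla_{t,x}(u-W_{\lambda(t)})|^2\,dx\lesssim t^\nu .$$

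Let $u_{\rm lin}$ be the free wave with data $(u_0^*,u_1^*)$ at $t=0$. Then (ii) says that
$$(u,u_t)=(W_{\lambda(t)},0)+(u_{\rm lin},\partial_tu_{\rm lin})+o_{\dot H^1\times L^2}(1).$$
The energy norm stays bounded and $|\nabla u|^2$ concentrates at the origin, so this is type II blow-up. Thus (i) and (ii) contain the main theorem of Krieger and Schlag [KS, Theorem 1.1], including its regularity assertion.

### Previous results

Krieger, Schlag and Tataru [KST] constructed such solutions for $\nu>1/2$, and Krieger and Schlag [KS] reached all $\nu>0$. This range is optimal, since Duyckaerts, Kenig and Merle [DKM] showed that $t\lambda(t)\to\infty$ is necessary.

The proof in [KS] has three parts:

1. An approximate solution of arbitrarily high order is built from alternating elliptic and self-similar corrections.
2. The linearized equation is solved using the distorted Fourier transform of $-\Delta-5W^4$ and a transference identity, taken from [KST, DK].
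3. Oscillatory integral estimates for the first iterate control the quintic term when $\nu\le1/2$.

The scheme of [KST] also gives oscillating rates [DHKS]. Jendrej [J] constructed type II solutions in dimension five by modulation and energy estimates. Recently Kadar [K] revisited the three-dimensional construction, allowing several solitons. He builds approximate solutions by geometric singular analysis and corrects them by energy estimates. To my knowledge, every earlier construction of these rates for (1) needs both a refined approximate solution and a theory of the linearized time evolution around the shrinking soliton.

### What is new

The contribution of this paper is a proof that needs neither ingredient. It rests on two observations.

First, $ru$ solves a wave equation in $1+1$ dimensions, so $r$ can serve as the evolution variable. We can therefore impose the rate as the datum $u(t,0)=\lambda(t)^{1/2}$. In this direction, the growth caused by the linearized potential is governed by
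$$\int_0^\infty rW_\lambda(r)^4\,dr=\frac32,$$
which is finite and independent of $\lambda$. A Gronwall weight absorbs it. The negative eigenvalue and the zero resonance play no role.

Second, we evaluate $\lambda$ at $t+r$ instead of $t$. The potential is then exactly that of a fixed ground state along each incoming light ray. The error of the ansatz is an exact derivative along the same ray.

The individual tools are classical. Exchanging space and time in one-dimensional wave equations is standard in control theory [Z]. Integration of radial waves along light rays from the axis appears in [C]. The exponential weight is Bielecki's device [B]. Obtaining derivative bounds from analytic dependence on a scaling parameter is Angenent's trick [A]. The corrections in [KST] also have zero Cauchy data at $r=0$; here that condition is imposed on the whole difference $u-W_{\lambda(t)}$.

We use no result from these papers. Besides elementary analysis, we use only the following textbook facts (see, for example, [So]):

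- Data in $C_c^\infty$ give a local smooth solution of (1).
- Smooth solutions of (1) are unique in domains of dependence.
- Finite energy solutions of the linear wave equation are determined by their data and source.

## 2. An integral equation

Put
$$p=\frac{1+\nu}2>\frac12,\qquad v=t+r,\qquad R=\lambda(v)\,r=rv^{-2p},$$
and
$$Q(t,r)=W_{\lambda(v)}(r)=v^{-p}W(R).$$
We work on the triangle
$$D=\{(t,r):t\ge0,\ r\ge0,\ 0<v<T\},$$
where $T\le1$ will be chosen depending only on $\nu$. Implicit constants depend only on $\nu$ and on the regularity indices. We use the vector fields
$$L=\partial_t+\partial_r,\qquad \underline L=\partial_t-\partial_r,\qquad S=t\partial_t+r\partial_r .$$

For $r>0$, equation (1) reads $\underline LL(ru)=ru^5$. Since $\underline Lv=0$ and $(rW_\lambda)''=-rW_\lambda^5$, we have $\underline L^2(rQ)=-rQ^5$. Since $L=2\partial_t-\underline L$, it follows that
$$\underline LL(rQ)=rQ^5+2\underline L(rQ_t).$$
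Hence $u=Q+w$ solves (1) for $r>0$ if and only if
$$\underline L\big[L(rw)+2rQ_t\big]=r\big[(Q+w)^5-Q^5\big]. \tag{2}$$

We integrate along incoming and outgoing rays. With $m=\min(t,r)$, define
$$I\varphi(t,r)=\int_0^r\rho\,\varphi(v-\rho,\rho)\,d\rho,\qquad
J\varphi(t,r)=\frac mr\int_0^1\varphi(t-\theta m,r-\theta m)\,d\theta ,$$
where $m/r=1$ on the axis. Because $p-1>-1/2$,
$$\tau^{p-1}\le(1-\theta)^{-1/2}\,v^{p-1}\qquad\text{if }0\le\theta<1\text{ and }(1-\theta)v\le\tau\le v. \tag{3}$$
This applies to $\tau=v-2\theta m$. So if $\varphi$ is continuous on $D$ and $O(v^{p-1})$, then $J\varphi$ is continuous on $D$ by dominated convergence. Clearly $I$ also preserves continuity. Differentiation along the rays gives
$$\underline L(I\varphi)=-r\varphi,\qquad L(rJ\varphi)=\varphi .$$

Therefore (2) holds in the sense of distributions if $w$ and $g$ are continuous, $O(v^{p-1})$, and satisfy
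$$w=Jg,\qquad g=-2rQ_t-I\big[(Q+w)^5-Q^5\big]. \tag{4}$$
In that case $g=L(rw)$. Also $w=g=0$ on the axis, so $u(t,0)=\lambda(t)^{1/2}$.

## 3. The contraction

For $A>0$ define
$$E=\exp\big(-A\,W(R)^2\big),\qquad \omega=v^{p-1}E .$$
The factor $E$ is increasing in $R$, and $e^{-A}\le E\le1$.

**Lemma 2.** *If $T$ is small enough, depending on $A$ and $\nu$, then on $D$*
$$I(Q^4\omega)\le\frac3{2A}\,\omega,\qquad I(v^{4p-4}\omega)\le T^{2\nu}\omega,\qquad J\omega\le4\omega .$$

*Proof.* Along the path of integration of $I$, the variable $v$ is constant, and
$$rQ^4E\,dr=RW(R)^4E\,dR=\frac3{2A}\,dE .$$
This gives the first bound. The second follows from the monotonicity of $E$ and from $r^2v^{4p-4}\le v^{2\nu}$.

By (3), the third bound follows once we show
$$E(t-\sigma,r-\sigma)\le2E(t,r)\qquad(0\le\sigma<m).$$
If $4pr\ge v$, then $R\ge T^{-\nu}/(4p)$. Hence $E(t,r)\ge1/2$ for small $T$, which suffices.

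If $4pr<v$, this inequality persists along the segment $(t-\sigma,r-\sigma)$, because $4p>2$. On that segment
$$LR=v^{-2p}(1-4pr/v)>0.$$
So $E(t-\sigma,r-\sigma)\le E(t,r)$. ∎

**Proposition 3.** *For small $T$, the system (4) has a real solution on $D$ such that, for every $k\ge0$, the functions $S^kw$ and $S^kg$ are continuous and*
$$|S^kw|+|S^kg|\lesssim v^{p-1}. \tag{5}$$

*Proof.* We carry along a scaling parameter $z$. Its only purpose is to give (5) for $k\ge1$. Let $U\subset\mathbb C$ be a small open disc centred at $1$ on which $|z^{-2\nu}-1|\le1/2$. For $z\in U$ put
$$Q_z=z^{-\nu/2}v^{-p}(1+Y)^{-1/2},\qquad Y=z^{-2\nu}R^2/3 .$$
For real $z$ this equals $z^{1/2}Q(zt,zr)$. We have
$$|1+Y|\ge\tfrac12(1+R^2/3),\qquad \partial_tQ_z=-\frac pv\,\frac{1-Y}{1+Y}\,Q_z,\qquad rQ\le\sqrt3\,v^p .$$
Consequently, with $C_0=C_0(\nu)$,
$$|Q_z|\le2Q,\qquad |2r\,\partial_tQ_z|\le C_0v^{p-1}. \tag{6}$$

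Let $X$ be the Banach space of continuous functions on $U\times D$ that are holomorphic in $z$ and have finite norm $\|w\|=\sup|w|/\omega$. Set
$$N(w)=(Q_z+w)^5-Q_z^5,\qquad \Phi(w)=J\big(-2r\,\partial_tQ_z-IN(w)\big).$$
The integrals preserve continuity and holomorphy. By (6) and Lemma 2, $\|\Phi(0)\|\le M/2$, where $M=8C_0e^A$.

If $\|w_1\|,\|w_2\|\le M$, then $|w_j|\le Mv^{p-1}$. Hence, with an absolute constant $C_1$,
$$|N(w_1)-N(w_2)|\le C_1\big(Q^4+M^4v^{4p-4}\big)\,\omega\,\|w_1-w_2\|.$$
Lemma 2 now gives
$$\|\Phi(w_1)-\Phi(w_2)\|\le4C_1\Big(\frac3{2A}+M^4T^{2\nu}\Big)\|w_1-w_2\|.$$
Choose $A=24C_1$. Then choose $T$ so small that Lemma 2 applies and $4C_1M^4T^{2\nu}\le1/4$. Now $\Phi$ maps the closed ball of radius $M$ into itself and has Lipschitz constant at most $1/2$ there.

Let $w=\lim_n\Phi^n(0)$ and $g=-2r\,\partial_tQ_z-IN(w)$. The same estimates show that $g\in X$. At $z=1$ these functions are real and solve (4).

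For real $z\in U$, write $\varphi^{[z]}(t,r)=z^{1/2}\varphi(zt,zr)$. Changes of variables give
$$r\partial_t(\varphi^{[z]})=(r\varphi_t)^{[z]},\qquad I\big((\varphi^{[z]})^5\big)=\big(I(\varphi^5)\big)^{[z]},\qquad J(\varphi^{[z]})=(J\varphi)^{[z]}.$$
By induction each iterate $\Phi^n(0)$, and hence the limit $w$, satisfies
$$w(z,t,r)=z^{1/2}w(1,zt,zr)$$
whenever $(t,r)$ and $(zt,zr)$ lie in $D$. The same then holds for $g$. Thus, at $z=1$, the operator $(z\partial_z-\frac12)^k$ acts on $w$ and $g$ as $S^k$. Cauchy's integral formula in $z$ gives the continuity of $S^kw$ and $S^kg$ and the bound (5). ∎

From now on $z=1$, $T$ is fixed, and $u=Q+w$.

## 4. Regularity

Put $\psi=ru$, $G=L(rQ)+g$ and $F=ru^5$. Then
$$L\psi=G,\qquad\underline LG=F. \tag{7}$$
We convert $S$-derivatives into ordinary derivatives using
$$(r-t)\partial_r=S-tL,\qquad(r+t)\partial_r=S-t\underline L. \tag{8}$$

### Away from the cone

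**Lemma 4.** *The function $u$ is smooth on $D'=D\setminus\{r=t\}$, up to the sides $t=0$ and $r=0$. Moreover $u(t,|x|)$ is smooth across $x=0$.*

*Proof.* Let $\mathcal C^n$ be the algebra of functions $\varphi$ such that $\partial_{t,r}^\alpha S^k\varphi$ is continuous on $D'$ for all $|\alpha|\le n$ and all $k$. Since $[\partial_{t,r},S]=\partial_{t,r}$, we have $\varphi\in\mathcal C^{n+1}$ whenever $\varphi,\varphi_t,\varphi_r\in\mathcal C^n$.

By Proposition 3, $\psi,G,F\in\mathcal C^0$. Suppose that they lie in $\mathcal C^n$. By (7) and (8),
$$\psi_r=\frac{S\psi-tG}{r-t},\qquad\psi_t=G-\psi_r,\qquad G_r=\frac{SG-tF}{r+t},\qquad G_t=G_r+F .$$
So $\psi,G\in\mathcal C^{n+1}$. It follows that $u=\psi/r\in\mathcal C^n$; near the axis, use $u=\int_0^1\psi_r(t,\theta r)\,d\theta$. Finally,
$$F_t=5u^4\psi_t,\qquad F_r=5u^4\psi_r-4u^5,$$
so $F\in\mathcal C^{n+1}$. By induction, $u$ is smooth on $D'$.

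Now expand $u_{rr}+\frac2ru_r=u_{tt}-u^5$ at $r=0$. Suppose that $c(t)r^j$ is the lowest odd term in the Taylor series of $u$ with $c\not\equiv0$. The left side then contains $j(j+1)c(t)r^{j-2}$, whereas the right side has no odd power below $r^j$. This is impossible. So the Taylor series is even in $r$, and $u(t,|x|)$ is smooth. ∎

### Near the cone

Use coordinates $(t,a)$, where
$$r=t(1+a),\qquad|a|<\tfrac12,\qquad0<t<T/3 .$$
In these coordinates $S=t\partial_t$. Put
$$f=t^{-p}\psi,\qquad h=t^{1-p}G,\qquad q=t^{-p}rQ.$$
By (8), the system (7) becomes
$$(S+p-a\partial_a)f=h,\qquad(2+a)\,\partial_ah=(S+p-1)h-\frac{t^{2\nu}f^5}{(1+a)^4}. \tag{9}$$
Write $\varphi\in\mathcal H^s$ if
$$\sup_{0<t<T/3}\|S^k\varphi(t,\cdot)\|_{H^s(-1/2,\,1/2)}<\infty\quad\text{for every }k\ge0.$$

**Lemma 5.** *We have $f,q\in\mathcal H^s$ for $0\le s<p+\frac12=1+\frac\nu2$.*

*Proof.* The function
$$q=(2+a)^p\Big(\frac13+t^{2\nu}\frac{(2+a)^{4p}}{(1+a)^2}\Big)^{-1/2}$$
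is smooth in $(t^{2\nu},a)\in[0,1]\times[-\frac12,\frac12]$. So all $S^k\partial_a^jq$ are bounded. Moreover,
$$f=q+(1+a)t^{1-p}w,\qquad h=(S+p-a\partial_a)q+t^{1-p}g.$$
By (5), all $S^kf$ and $S^kh$ are continuous and bounded. In particular $f,h\in\mathcal H^0$.

Suppose that $f,h\in\mathcal H^n$ for an integer $n\ge0$. Then $f^5\in\mathcal H^n$, by boundedness if $n=0$ and by the algebra property of $H^n$ if $n\ge1$. The two equations in (9) therefore give
$$af\in\mathcal H^{n+1},\qquad h\in\mathcal H^{n+1}.$$
Fix $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$. Then $(1-\chi)f\in\mathcal H^{n+1}$, and
$$\Gamma:=(S+p-a\partial_a)(\chi f)=\chi h-\chi'\,af\in\mathcal H^{n+1}.$$

Extend $\chi f$ and $\Gamma$ by zero to all $a\in\mathbb R$. The curve $\theta\mapsto(\theta t,a/\theta)$ is an outgoing ray. Integrate $\frac d{d\theta}\big[\theta^p(\chi f)(\theta t,a/\theta)\big]$ over $0<\theta<1$. Since $f$ is bounded, we obtain
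$$(\chi f)(t,a)=\int_0^1\theta^{p-1}\,\Gamma(\theta t,a/\theta)\,d\theta .$$
The operator $S^k$ passes under this integral. For $s\ge0$ and $0<\theta\le1$ we have
$$\|\varphi(\cdot/\theta)\|_{H^s(\mathbb R)}\le\theta^{1/2-s}\|\varphi\|_{H^s(\mathbb R)}.$$
Hence
$$\|S^k(\chi f)(t)\|_{H^s}\le\Big(\int_0^1\theta^{p-\frac12-s}\,d\theta\Big)\sup_{\tau}\|S^k\Gamma(\tau)\|_{H^s}.$$
The right side is finite if $s\le n+1$ and $s<p+\frac12$, so $f\in\mathcal H^s$ for all such $s$. If $n+1<p+\frac12$, we repeat the argument with $n+1$ in place of $n$. Otherwise we are done. ∎

## 5. Proof of Theorem 1

### Step 1. The energy near the vertex

We claim that, for $0<t<T/3$ and $0<\ell<2T/3$,
$$\int_{|x|<\ell}\Big(|\nabla(u-W_{\lambda(t)})|^2+u_t^2\Big)\,dx\lesssim(t+\ell)^\nu. \tag{10}$$

Writing $W_\lambda'=\partial_rW_\lambda$, we have
$$u_t=Q_t+w_t,\qquad\partial_r(u-W_{\lambda(t)})=Q_t+\big(W'_{\lambda(v)}-W'_{\lambda(t)}\big)(r)+w_r .$$
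Since $|W'(y)|+y|W''(y)|\lesssim y^{-2}$, we have $|\partial_\tau W'_{\lambda(\tau)}(r)|\lesssim\tau^{p-1}r^{-2}$. Applying (3) with $\tau=v-\theta r$ gives
$$r\,\big|W'_{\lambda(v)}(r)-W'_{\lambda(t)}(r)\big|\lesssim\frac1r\int_t^v\tau^{p-1}\,d\tau\le2v^{p-1}.$$
Also $rw_r=\partial_r(rw)-w$ and $rw_t=g-\partial_r(rw)$. With (5) and (6), this yields
$$r|u_t|+r\,|\partial_r(u-W_{\lambda(t)})|\lesssim v^{p-1}+|\partial_r(rw)|.$$

It remains to bound the last term.

- Where $|r-t|\ge t/2$, we have $v\le5|r-t|$. By (8) and (5),
$$|\partial_r(rw)|=\frac{|S(rw)-tg|}{|r-t|}\lesssim v^{p-1}.$$
- Where $|r-t|<t/2$, we have $\partial_r(rw)=t^{p-1}\partial_a(f-q)$. By Lemma 5 with $s=1$, the square of its $L^2(dr)$ norm over this interval is $O(t^{2p-1})=O(t^\nu)$.

Since $\int_0^\ell v^{2p-2}\,dr\le(t+\ell)^\nu/\nu$, the claim follows.

### Step 2. Extension to all of $\mathbb R^3$

Fix $0<b\le T/8$. Take $\zeta\in C_c^\infty((b,5b))$ with $0\le\zeta\le1$, $\zeta=1$ on $[2b,4b]$, and $|\zeta'|\lesssim1/b$. By Lemma 4, the radial data $\zeta\cdot(u,u_t)|_{t=0}$ belong to $C_c^\infty(\mathbb R^3)$. They give a smooth, radial, compactly supported solution $\tilde u$ of (1) on $[0,t_0]\times\mathbb R^3$, for some $0<t_0\le b/2$.

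By uniqueness in domains of dependence, $\tilde u=u$ for $2b+t\le r\le4b-t$. This region contains $|r-3b|\le b/2$. Keep $u$ for $r\le3b$ and replace it by $\tilde u$ for $r\ge3b$.

The resulting function, still called $u$, is a continuous distributional solution of (1) on $(0,t_0]\times\mathbb R^3$. It is supported in a fixed ball and smooth off the cone $|x|=t$. For $x\ne0$ it is smooth up to $t=0$.

### Step 3. Proof of (i)

Let $1\le s<1+\nu/2$ and $a=|x|/t-1$. The function $(1-\chi(a))u$ is smooth and compactly supported in $x$. The remaining part is
$$\chi(a)u=t^{p-1}\,\frac{(\chi f)(t,a)}{1+a}.$$
By Lemma 5, each $S^k(\chi f)$ is bounded in $H^s(\mathbb R)$. Hence $t\mapsto(\chi f)(t,\cdot)$ is smooth with values in $H^s(\mathbb R)$.

For radial functions supported in a fixed annulus, the $H^s(\mathbb R^3)$ norm is controlled by the $H^s(\mathbb R)$ norm of the profile, and likewise for $H^{s-1}$. Dilations are strongly continuous on these spaces. A time derivative at fixed $x$ costs at most one derivative in $a$. It follows that
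$$(u,u_t)\in C((0,t_0];H^s\times H^{s-1}).$$

On compact subintervals of $(0,t_0]$, the function $u$ is bounded and compactly supported, so $u^5\in L^1_tL^2_x$. Uniqueness for the linear wave equation gives Duhamel's formula. Thus $u$ is an energy class solution.

### Step 4. Proof of (ii) and (iii)

Fix $0<\ell<b$. On $\{|x|>\ell\}$, the gradient $\nabla_{t,x}u(t)$ converges in $L^2$ as $t\to0$, by Step 2. Also $\nabla W_{\lambda(t)}\to0$ in $L^2$ there. On $\{|x|<\ell\}$ we have (10). Since $\ell$ is arbitrarily small, $(u-W_{\lambda(t)},u_t)$ is Cauchy in $\dot H^1\times L^2$ as $t\to0$. Call its limit $(u_0^*,u_1^*)$.

This limit is the data of $Q+w$ at $t=0$, cut off between $r=4b$ and $r=5b$. By (10) and Fatou's lemma,
$$\int_{|x|<5b}|\nabla_{t,x}(Q+w)(0,x)|^2\,dx\lesssim b^\nu .$$
Since $|(Q+w)(0,r)|\lesssim r^{p-1}$, the term containing the derivative of the cutoff also contributes $O(b^\nu)$. So the limit has norm $O(b^{\nu/2})$, which is less than $\delta$ for small $b$. This proves (ii).

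The identity $u(t,0)=\lambda(t)^{1/2}$ was noted after (4). The estimate in (iii) follows from (10) with $\ell=t$ and the bound $|r\,\partial_tW_{\lambda(t)}(r)|\lesssim t^{p-1}$. This completes the proof of Theorem 1. ∎
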